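# Rogue waves and modulational instability on all periodic and nonsingular finite-gap backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue waves are known on plane waves, elliptic waves and a few other explicit backgrounds. Their localization is tied to baseband modulational instability, which has to be checked case by case. We remove both this check and the need for an explicit background. Every nonzero smooth spatially periodic solution of the focusing nonlinear Schrödinger equation, and every nonsingular finite-gap solution of any genus, is the limit in all space-time directions of a different exact solution. For the real focusing modified Korteweg–de Vries equation, the same holds for every modulationally unstable background in these classes. Except possibly on finite-gap backgrounds whose Whitham velocities are all real, there are rogue waves of arbitrarily large height with decay $O(1/(|x|+|t|))$. The main step is a reflection argument on the spectral curve.

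## I. Introduction

The focusing nonlinear Schrödinger (NLS) and modified Korteweg–de Vries (mKdV) equations are basic models for rogue waves (RWs), that is, disturbances of a wave train localized in both space and time. The prototype is Peregrine's solution [1]. On plane waves, the existence of RWs is linked to baseband modulational instability (MI) [2].

RWs on elliptic backgrounds were constructed by Chen and Pelinovsky [3,4] and by Feng, Ling and Takahashi [5]. Chen, Pelinovsky and White related them to MI [6] and treated double-periodic backgrounds [7]. Ling and Sun [8] obtained rational forms of all orders. They found that a branch point of the elliptic curve yields an RW when a ratio $\Gamma_i/\Lambda_i$ is non-real, which is also the condition for baseband MI. Shi and Feng [9] recently derived higher-order elliptic RWs from the KP–Toda hierarchy, and they survey other constructions on theta-function backgrounds. For general backgrounds, there are results on large peaks of multiphase solutions [10] and on the profile of iterated Darboux transformations near their focal point [11]. These two works do not address a return to the background at infinity.

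The correspondence in [8] is thus confined to genus one, and it is conditional. The condition is not automatic: along a curve of elliptic NLS waves, one branch point gives a travelling algebraic soliton instead of an RW [6]. In higher genus the ratios are quotients of hyperelliptic periods, and nothing evident prevents all of them from being real at once. A general periodic solution has infinite genus. To our knowledge, it has not been known whether every such background carries an RW.

In this article we prove that it does for the NLS equation, and that MI alone suffices for the mKdV equation. There is no assumption of genericity or smallness. Put $\rho=1+|x|+|t|$. By an **RW on the background $q$** we mean a smooth solution $\hat q\not\equiv q$ such that
$$\hat q(x,t)-q(x,t)\to0\qquad\text{as }\rho\to\infty .$$
No shift of phase or position is allowed.

Several tools are borrowed. The map formed by the imaginary parts of two normalized Abelian integrals is Krichever's amoeba map [12], and our height function is a local Legendre transform of the potential underlying his Ronkin function. The reflection method is Alexandrov's [13], and it was applied to the related improper affine spheres in [14]. The iterated Darboux transformation follows [8,11,15], and Sec. IV B uses Lambert's continued fraction. What is new is the use of reflection to show that a spectral point suitable for an RW always exists, together with the treatment of infinite genus.

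Section II introduces the backgrounds. Section III gives the MI analysis and the spectral results. Section IV constructs the solutions and estimates their decay. Section V states the resulting correspondence, and Sec. VI concludes. The spectral results are proved in the appendixes.

## II. The NLS and mKdV equations and their background solutions

### A. The equations and their Lax pairs

We consider
$$iq_t+\tfrac12q_{xx}+|q|^2q=0, \tag{NLS}$$
$$u_t+u_{xxx}+6u^2u_x=0,\qquad q=-iu,\quad u\in\mathbb R. \tag{mKdV}$$
They are the compatibility conditions of
$$\Phi_x=\mathbf U\Phi,\qquad \Phi_t=\mathbf V\Phi,\qquad \mathbf U=-i\lambda\sigma_3+i\mathbf Q,\qquad \mathbf Q=\begin{bmatrix}0&q\\ q^*&0\end{bmatrix}. \tag{1}$$
For NLS, $\mathbf V=\mathbf V_1:=\lambda\mathbf U+\frac12\sigma_3(i\mathbf Q^2-\mathbf Q_x)$, and we set $\Omega(\lambda)=\lambda^2$. For mKdV, $\mathbf V=4\lambda\mathbf V_1-i(\mathbf Q_{xx}+2\mathbf Q^3)$ and $\Omega(\lambda)=4\lambda^3$.

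Normalize $\Phi(0,0;\lambda)=\mathbb I$. Then $\Phi$ is entire in $\lambda$, $\det\Phi=1$, and
$$\Phi(\lambda^*)=\sigma_2\Phi(\lambda)^*\sigma_2;\qquad\text{for mKdV also}\quad \Phi(-\lambda^*)=\Phi(\lambda)^*. \tag{2}$$
The star denotes entrywise conjugation. In particular, $\Phi$ is unitary for real $\lambda$.

For a vector solution $\psi$ of Eq. (1), the ratio $r=\psi_2/\psi_1$ satisfies
$$r_x=iq^*+2i\lambda r-iqr^2. \tag{3}$$
Whenever $r=-q^*/(2\lambda)+O(\lambda^{-2})$, Eq. (1) gives
$$\partial_x\ln\psi_1=-i\lambda-\frac{i|q|^2}{2\lambda}+O(\lambda^{-2}),\qquad \partial_t\ln\psi_1=-i\Omega+O(\Omega''/\lambda). \tag{4}$$

### B. Periodic and finite-gap backgrounds

A solution is *finite-gap* if there is a traceless matrix polynomial $\mathbf L=-i\sigma_3\lambda^{g+1}+\cdots$, $g\ge0$, with
$$\mathbf L_x=[\mathbf U,\mathbf L],\qquad \mathbf L_t=[\mathbf V,\mathbf L],\qquad \mathbf L(\lambda^*)^\dagger=-\mathbf L(\lambda). \tag{5}$$
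The polynomial $P=\det\mathbf L$ is independent of $(x,t)$; for mKdV we require it to be even. Since $\|\mathbf L\|^2=P$ on the real axis, the coefficients of $\mathbf L$ are bounded on $\mathbb R^2$. The solution is *nonsingular* if $P$ has simple zeros. The elliptic waves of [8] have $g=1$.

A **background** is either a nonsingular finite-gap solution, or a nonzero smooth solution on $\mathbb R^2$ with some period $\ell$ in $x$.

In the periodic case we use two standard facts [16,17]. First, the conservation laws bound each $x$-derivative of $q$ on $\mathbb R^2$. Second, the monodromy matrix $\mathbf M=\Phi(x+\ell,t)\Phi(x,t)^{-1}$ then satisfies
$$\mathbf M=e^{-i\lambda\ell\sigma_3}+O\big(e^{\ell|\operatorname{Im}\lambda|}/|\lambda|\big) \tag{6}$$
uniformly in $(x,t)$.

The traceless part $\mathbf N$ of $\mathbf M$ satisfies Eq. (5). If $\det\mathbf N$ has finitely many non-real zeros, then $q$ is finite-gap, possibly singular, and $P$ is not a square (Appendix A). Otherwise we call $q$ *infinite-gap* and put $\mathbf L=\mathbf N$. In every case, the **branch points** are the zeros of odd order of $\det\mathbf L$, and none is real. An infinite-gap background has branch points with arbitrarily large $|\operatorname{Re}\lambda|$ (Appendix A).

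### C. Growth of the solutions of the Lax pairs

Consider a finite-gap background. Let $X$ be the compact Riemann surface of $y=\sqrt{P(\lambda)}$, with $y\sim\pm\lambda^{g+1}$ at the points $\infty^\pm$. There are unique harmonic functions $f_1,f_2$ on $X\setminus\{\infty^\pm\}$, odd under the exchange of sheets, such that
$$F:=(f_1,f_2)=\pm(\operatorname{Im}\lambda,\operatorname{Im}\Omega)+O(1)\quad\text{at }\infty^\pm. \tag{7}$$
Locally $f_1=\operatorname{Im}p$ and $f_2=\operatorname{Im}\omega$, where $dp$ and $d\omega$ are the quasimomentum and quasienergy differentials with real periods.

As a function of $\lambda$, $F$ is defined up to sign. By uniqueness it changes sign under $(\lambda,y)\mapsto(\lambda^*,y^*)$, so it vanishes over the real axis. It also vanishes at the branch points.

At a point of $X$, let $\mathbf w$ span the eigenline of $\mathbf L(0,0;\lambda)$ for the eigenvalue $-iy$. Then
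$$\gamma:=\ln\frac{|\Phi\mathbf w|}{|\mathbf w|}=xf_1+tf_2+O(1). \tag{8}$$
The error is uniform for $(x,t)\in\mathbb R^2$ and for $\lambda$ in compact subsets of $\mathbb C_+\setminus\{P=0\}$, where $\mathbb C_+$ is the open upper half-plane. This is proved in Appendix A.

## III. The MI analysis

Squared components of $\Phi\mathbf w$ generate solutions of the linearized equation. By Eq. (8), they are bounded in $x$ when $f_1=0$, and they grow in time at the rate $2f_2$. Following the criterion of [8], we call a finite-gap background *modulationally unstable* if $f_1=0\ne f_2$ somewhere, and *modulationally stable* otherwise.

Call $\lambda_0\in\mathbb C_+$ a **neutral point** if $F(\lambda_0)=0$. Every branch point in $\mathbb C_+$ is neutral, and there may be other neutral points. Near such a point we choose $p$ and $\omega$ to vanish over $\lambda_0$, so that both are odd.

The quotient $v=d\omega/dp$ is a rational function of $\lambda$. Up to the sign convention, its values at the branch points are the Whitham velocities [18]. For $g=1$ they are the ratios $\Gamma_i/\Lambda_i$ of [8], up to a real shift. We distinguish two kinds of neutral points.

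* **Type I:** $v(\lambda_0)\in\mathbb C\setminus\mathbb R$.
* **Type II:** $\lambda_0$ is a branch point, $p$ is a local coordinate on $X$ there, and
$$\omega=v_0p+c_0p^3+O(p^5),\qquad v_0\in\mathbb R,\quad c_0\notin\mathbb R. \tag{9}$$

For small real $p$, the growth rate is of first order in $p$ at a point of type I and of third order at a point of type II. Baseband MI in the sense of [8] means that some branch point has type I. The central result, proved in Appendix B, is the following.

**[Existence of a neutral point of type I or II]** *Every finite-gap NLS background has a neutral point of type I or II. A finite-gap mKdV background with a branch point off the imaginary axis has such a point with $\operatorname{Re}\lambda_0>0$.*

The remaining mKdV backgrounds are modulationally stable. To see this, suppose all branch points are imaginary. Join those in $\mathbb C_+$ in consecutive pairs from the top, and join a leftover one to $0$. On the cut half-plane we have $F(-\lambda^*)=F(\lambda)$, while the two boundary values on a cut are opposite. Hence $F=0$ on the cuts. The maximum principle gives $f_1\ne0$ off the cuts, so $f_1=0$ implies $f_2=0$.

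The link between neutral points and RWs is a factorization of $\Phi$, proved in Appendix C. Write $\epsilon=\lambda-\lambda_0$.

**[Factorization]** *Let $\lambda_0\in\mathbb C_+$ be a point of type I or II, or a branch point of sufficiently large modulus of an infinite-gap background. On a small closed disk $\mathcal D$ centered at $\lambda_0$,*
$$\Phi=\mathbf G(x,t;\lambda)\exp\big(\theta(x,t;\lambda)\mathbf A(\lambda)\big). \tag{10}$$
*Here $\mathbf G$, $\theta$ and $\mathbf A$ are holomorphic in $\lambda$, and $\mathbf G^{\pm1}$ are bounded on $\mathbb R^2\times\mathcal D$. The matrix $\mathbf A$ is traceless, $\mathbf A(\lambda_0)\ne0$, and $\det\mathbf A\neq0$ for $\epsilon\ne0$. Moreover:*

(a) *In the type I and infinite-gap cases, $\theta^2\det\mathbf A$ vanishes at $\lambda_0$. There are a fixed integer $a\geq0$ and a constant $c>0$ such that $\theta=\epsilon^a\tilde\theta$, with $\tilde\theta$ holomorphic and $|\tilde\theta|\ge c\rho$ on $\mathcal D$ for large $\rho$.*

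(b) *In the type II case, $\det\mathbf A=y^2$ has a simple zero at $\lambda_0$, and $\theta=(xp+t\omega)/y$.*

## IV. Localized wave solutions

### A. The Darboux matrix and a decay estimate

Take $\lambda_0$ as in Eq. (10), with $\operatorname{Re}\lambda_0\ne0$ for mKdV. Choose a unit vector $\mathbf e$, real for mKdV, such that $e_1e_2\ne0$ and $\mathbf e$ is not an eigenvector of $\mathbf A(\lambda_0)$. Put $\psi=\Phi\mathbf e$.

The elementary Darboux transformation is
$$\mathbf T_1=\mathbb I-\frac{\lambda_0-\lambda_0^*}{\lambda-\lambda_0^*}\,\Pi,\qquad q\mapsto q-4i(\operatorname{Im}\lambda_0)\,\Pi_{12}, \tag{11}$$
where $\Pi$ is the orthogonal projector onto $\psi(\lambda_0)$. For mKdV, one step consists of this factor followed by the factor at $-\lambda_0^*$ built from $\mathbf T_1(-\lambda_0^*)\psi(\lambda_0)^*$. Their product, which we again call $\mathbf T_1$, has the second symmetry in Eq. (2) and keeps $u$ real [8, Sec. IV A].

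Replace $\psi$ by $\epsilon^{-1}\mathbf T_1\psi$ and repeat, for $2m$ steps in all. At the origin, each new vector is a nonzero multiple of $\mathbf e$. It solves a linear system, so it vanishes nowhere. We therefore obtain a smooth bounded solution $\hat q$. All projectors equal $\mathbf e\mathbf e^\dagger$ at the origin, so for NLS
$$|\hat q(0,0)-q(0,0)|=8m|e_1e_2|\operatorname{Im}\lambda_0. \tag{12}$$
For mKdV the value is twice as large.

Let $\mathbf T$ be the product of all the factors divided by $(\det\mathbf T_1)^m$. Then $\det\mathbf T=1$, $\mathbf T(\infty)=\mathbb I$, and $\mathbf T$ has the symmetries (2). Both $\epsilon^m\mathbf T$ and $\epsilon^{-m}\mathbf T\psi$ are holomorphic on $\mathcal D$, and $\mathbf T$ is bounded on $\partial\mathcal D$ uniformly in $(x,t)$. The difference $\hat q-q$ is twice the $(1,2)$-entry of the sum of the residues of $\mathbf T$. By symmetry, all these residues have the same norm.

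Set $D=-\det\mathbf A$ and $\zeta^2=\theta^2D$. By Eq. (10),
$$\psi=\mathbf K\phi,\qquad \mathbf K=\mathbf G\,[\,\mathbf e,\ \mathbf A\mathbf e\,],\qquad \phi=\begin{bmatrix}\cosh\zeta\\ \theta\,\zeta^{-1}\sinh\zeta\end{bmatrix}. \tag{13}$$
After shrinking $\mathcal D$, the matrices $\mathbf K^{\pm1}$ are uniformly bounded.

Suppose that $\det\mathbf S=1$ and that $\epsilon^m\mathbf S$ and $\epsilon^{-m}\mathbf S\phi$ are holomorphic on $\mathcal D$. We claim that
$$|\hat q-q|\le C_m\max_{\partial\mathcal D}\|\mathbf S-\mathbb I\|. \tag{14}$$
Indeed, put $\tilde{\mathbf S}=\mathbf{KSK}^{-1}$, and complete $\psi$ to a holomorphic matrix $\Psi$ of determinant one with first column $\psi$. Both $\mathbf T\Psi\epsilon^{-m\sigma_3}$ and $\tilde{\mathbf S}\Psi\epsilon^{-m\sigma_3}$ are holomorphic with determinant one. Hence $\mathbf T\tilde{\mathbf S}^{-1}$ is holomorphic, and
$$\operatorname*{Res}_{\lambda_0}\mathbf T=\frac1{2\pi i}\oint_{\partial\mathcal D}\mathbf T(\mathbb I-\tilde{\mathbf S}^{-1})\,d\lambda .$$
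Since $\|\mathbf S^{-1}-\mathbb I\|=\|\mathbf S-\mathbb I\|$ for a $2\times2$ matrix of determinant one, Eq. (14) follows.

### B. Higher-order RWs in the type I and infinite-gap cases

In case (a) and for large $\rho$, the function $\zeta^2$ vanishes on $\mathcal D$ only at $\lambda_0$, to a fixed order $d\ge1$. Define
$$B_{-1}=\cosh\zeta,\qquad B_{j+1}=\zeta^{-1}\partial_\zeta B_j .$$
These are entire functions of $\zeta^2$. By induction, $B_{j-1}-(2j+1)B_j=\zeta^2B_{j+1}$. Consequently the vectors $\phi_j=\zeta^{2j}[B_{2j-1},\ \theta B_{2j}]^\top$ satisfy $\phi_0=\phi$ and $\phi_{j+1}=\mathbf S_j\phi_j$, where
$$\mathbf S_j=\begin{bmatrix}1&0\\-\dfrac{4j+3}{\theta D}&1\end{bmatrix}\begin{bmatrix}1&-\dfrac{4j+1}{\theta}\\0&1\end{bmatrix}.$$
Each $\zeta^2\mathbf S_j$ is holomorphic, and $\mathbf S_j=\mathbb I+O(1/\rho)$ on $\partial\mathcal D$.

For $N\ge1$, take $m=Nd$ and $\mathbf S=\mathbf S_{N-1}\cdots\mathbf S_0$. Then $\epsilon^m\mathbf S$ is holomorphic and $\mathbf S\phi=\phi_N=O(\epsilon^m)$. Equation (14) gives
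$$|\hat q_N-q|\le C_N\,\rho^{-1}. \tag{15}$$

For example, the plane wave $q=e^{it}$ has $p=\sqrt{\lambda^2+1}$, $\omega=\lambda p$, $\lambda_0=i$ and $d=1$. With $\mathbf e=[1,-i]^\top/\sqrt2$ we recover the rational RW of order $2N$, with peak $4N+1$.

### C. RWs in the type II case

In case (b), take $m=1$ and put $\xi=x+v_0t$. By Eq. (9), the ratio of the second component of $\phi$ to the first is
$$\frac{\tan(xp+t\omega)}y=\frac py\Big[\xi+\big(c_0t+\tfrac13\xi^3\big)p^2+O(p^4)\Big]=R_0+R_1\epsilon+O(\epsilon^2).$$
Both $p/y$ and $p^2/\epsilon$ are holomorphic and nonzero at $\lambda_0$. Thus
$$R_0=C_0\xi,\qquad R_1=C_1(\xi^3+3c_0t)+C_2\xi,$$
with constants $C_j$ and $C_1\ne0$. Since $c_0$ is not real, $|R_1|\ge c(|\xi|^3+|t|)$ for large $\rho$.

The matrix
$$\mathbf S=\mathbb I+\frac1{R_1\epsilon}\begin{bmatrix}R_0&-1\\R_0^2&-R_0\end{bmatrix}$$
has determinant one and satisfies $\mathbf S\phi=O(\epsilon)$. For large $\rho$, Eq. (14) yields
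$$|\hat q-q|\le C\,\frac{1+\xi^2}{|\xi|^3+|t|}\le C'\rho^{-1/3}. \tag{16}$$

## V. MI–RW correspondence

By Sec. III, the factorization (10) is available on every NLS background, and on every mKdV background with a branch point off the imaginary axis. Equation (12) shows that $\hat q\not\equiv q$, and Eqs. (15) and (16) give the decay. This proves our main results.

1. **[RWs on every NLS background]** *Let $q$ be any nonzero smooth $x$-periodic solution, or any nonsingular finite-gap solution, of the focusing NLS equation. There is a smooth solution $\hat q\not\equiv q$ such that*
$$|\hat q(x,t)-q(x,t)|\le C\,(1+|x|+|t|)^{-1/3}\qquad\text{on }\mathbb R^2 .$$

2. **[MI implies RWs for mKdV]** *The same conclusion holds, with a real solution $\hat u$, for every mKdV background that has a branch point off the imaginary axis. Every other mKdV background is finite-gap and modulationally stable.*

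3. **[RWs of unbounded height]** *Suppose in 1 or 2 that the background is infinite-gap or has a point of type I. Then there are a constant $a_0>0$ and RWs $\hat q_N$, $N=1,2,\dots$, such that*
$$|\hat q_N(0,0)-q(0,0)|=Na_0,\qquad |\hat q_N-q|\le \frac{C_N}{1+|x|+|t|}.$$
*This covers every background in 1 and 2, except possibly finite-gap ones whose Whitham velocities are all real or infinite.*

For mKdV, a point of type I is never imaginary, because $v$ is even and has real coefficients. The restriction on $\lambda_0$ in Sec. IV A is therefore met in statement 3.

## VI. Conclusions

We have extended the implication from MI to RWs of [8] from elliptic waves to all smooth periodic and all nonsingular finite-gap backgrounds, and we have removed the baseband hypothesis. For the NLS equation no condition on the background remains.

Three questions are left open. We do not know whether a background can have points of type II but none of type I; if not, statement 3 holds without exception. We do not prove that stable mKdV backgrounds carry no RWs. Finally, we do not treat the sine-Gordon equation, for which the behavior at infinity used in Appendix B is different.

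## Appendix A. The proofs of the statements in Sec. II

**The proof of the periodic alternative.** Let $\Delta=\frac12\operatorname{tr}\mathbf M$, so that $\det\mathbf N=1-\Delta^2$. On the real axis $\det\mathbf N=\|\mathbf N\|^2$. A real zero therefore has even order $2k$, and $\mathbf N$ vanishes there to order $k$.

By Eq. (6) and Rouché's theorem, the zeros of large modulus come in pairs at distance $o(1)$ from the points $n\pi/\ell$. Each pair is either a real double zero or two simple conjugate zeros. This proves the assertion about infinite-gap backgrounds.

Suppose there are finitely many non-real zeros, and let $P$ be the monic polynomial with these zeros. For mKdV it is even by Eq. (2). Then $1-\Delta^2=PE^2$, where $E$ is entire, real on $\mathbb R$, and has only real zeros. The matrix $\mathbf L=\mathbf N/E$ is entire. On the circles $|\lambda|=(n+\frac12)\pi/\ell$, Eq. (6) gives $\|\mathbf L\|^2\le C|P|$. So $\mathbf L$ is a polynomial satisfying Eq. (5). By Eq. (6), its leading coefficient is $-i\sigma_3$ for a suitable sign of $E$.

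If $P$ were a square, the multiplier $\Delta-iE\sqrt P$ would be entire, of exponential type, free of zeros and unimodular on $\mathbb R$. Then $\Delta=\cos(a\lambda+b)$ with $a,b$ real. This forces $P=1$ and $\mathbf L=-i\sigma_3$, and Eq. (5) gives $q=0$, which is excluded.

**The proof of Eq. (8).** For each $(x,t)$, the eigenline of $\mathbf L(x,t;\lambda)$ defines a holomorphic map $X\to\mathbb{CP}^1$ of degree at most $2g+2$. It is spanned by $\Phi\mathbf w$. Up to a constant factor, the Laplacian of $\gamma$ is the difference of the pullbacks of the spherical area form by the maps at $(x,t)$ and at $(0,0)$. Its total variation is thus bounded independently of $(x,t)$. Since $\mathbf L$ is bounded, its density is also uniformly bounded near each finite point with $P\ne0$.

Near $\infty^+$ the eigenline is $[1,r]^\top$, where $r=L_{21}/(L_{11}-iy)$ is holomorphic in $1/\lambda$ and vanishes at infinity. Equation (3) gives $r=-q^*/(2\lambda)+O(\lambda^{-2})$. By Eq. (4), the function $\gamma-xf_1-tf_2$ is bounded near $\infty^+$ for fixed $(x,t)$. By Eq. (2), it is also bounded near $\infty^-$.

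This function vanishes over the real axis. On the part of $X$ over $\mathbb C_+$, it therefore equals the Green potential of the Laplacian of $\gamma$. The bounds on total variation and density now give Eq. (8).

## Appendix B. The proof of the existence of a neutral point of type I or II

Steps 1–6 treat NLS, and Step 7 treats mKdV.

**Step 1: a height function.** Consider the one-form
$$d\chi=f_2\,d\operatorname{Re}p-f_1\,d\operatorname{Re}\omega=\star(f_1\,df_2-f_2\,df_1), \tag{B.1}$$
where $\star$ is the Hodge star. It is closed, because its differential is $\operatorname{Im}(d\omega\wedge dp)=0$. It is invariant under the exchange of sheets, and so are its local primitives at the branch points. It therefore defines a continuous function $\chi$ on $\mathbb C$. This function is constant on $\mathbb R$, and we take that constant to be zero. Applying a matrix in $SL_2(\mathbb R)$ to $(p,\omega)$ does not change $\chi$.

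Near infinity, use $p=\lambda+O(1/\lambda)=a+ib$ as the coordinate. There $\mathbb C_+$ corresponds to $b>0$, and $\omega=p^2+\sum_{j\ge0}\alpha_jp^{-j}$ with real $\alpha_j$. With $s=f_2/f_1$ we have
$$F=b\,(1,s),\qquad d\chi=b^2(s_a\,db-s_b\,da), \tag{B.2}$$
where $s=2a+O(|p|^{-2})$ and $\nabla s=(2,0)+O(|p|^{-3})$. Integrating along circles from the nearer real half-axis gives
$$\chi=\big(\tfrac23+o(1)\big)b^3,\qquad \chi_b>0. \tag{B.3}$$

Call two distinct points $\lambda,\lambda'\in\mathbb C_+$ a **pair** if $F(\lambda)=\pm F(\lambda')$. The **height** of the pair is $\frac12(\chi(\lambda)+\chi(\lambda'))$. Equations (B.2) and (B.3) imply three facts in $\mathbb C_+$.

(i) The set $\{f_1=0\}$ is bounded.

(ii) If $\lambda\to\infty$ while $\chi$ or $|f_1|$ stays above a positive constant, then $|F|\to\infty$.

(iii) No pair has both points near infinity. Such points would have the same $b$ and the same $s$, hence nearly the same $a$, whereas $s_a>0$.

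**Step 2: rigidity.** *If a local antiholomorphic map $\tau$ satisfies $F\circ\tau=\pm F$, then $\tau(\lambda)=\lambda^*$.*

The holomorphic map $\lambda\mapsto\tau(\lambda)^*$ preserves $(dp,d\omega)$ up to a common sign. It therefore preserves the rational functions $v$ and $(dp/dv)^2$. By Lüroth's theorem these generate a field $\mathbb C(\Lambda)$, and we may assume $\Lambda(\infty)=\infty$. The map preserves $\Lambda$, and $dp^2$ is the pullback by $\Lambda$ of a rational quadratic differential.

Under pullback, the order of a quadratic differential plus two is multiplied by the local degree. The order of $dp^2$ is $-4$ at infinity and at least $-1$ elsewhere. So $\Lambda$ has no finite pole, and it is a polynomial. Since $v$ is a rational function of $\Lambda$ with a simple pole at infinity, $\Lambda$ has degree one. This proves the claim.

**Step 3: the local form of $\chi$.** Suppose first that $F(\lambda_0)\ne0$. After an $SL_2(\mathbb R)$ change, $F(\lambda_0)=(1,0)$. Then Eq. (B.1) gives
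$$\chi=\chi(\lambda_0)-\operatorname{Re}(\alpha\epsilon^k)+O(|\epsilon|^{k+1}),\qquad \alpha\ne0,\quad k\ge1, \tag{B.4}$$
where $\alpha\epsilon^k$ is the leading nonconstant term of the new $\omega$.

Next let $\lambda_0$ be neutral but not of type I. Put $(\tilde p,\tilde\omega)=(p,\ \omega-v(\lambda_0)p)$, or $(\omega,-p)$ if $v(\lambda_0)=\infty$. In a suitable coordinate $z$ on $X$,
$$\tilde p=z^k,\qquad \tilde\omega=\alpha z^n+\cdots,\qquad n>k,\quad\alpha\ne0 .$$
At a branch point, $k$ and $n$ are odd, and $z,-z$ lie over the same $\lambda$.

The set $\operatorname{Im}\tilde\omega=0$ consists of $2n$ arcs leaving $z=0$ at equal angles $\pi/n$. Integrating Eq. (B.1) along them gives
$$\chi-\chi(\lambda_0)=\frac n{k+n}\operatorname{Im}(\tilde\omega\,\tilde p^{\,*})+O(|z|^{k+n+1}).$$
Call an arc *rising* or *falling* if the leading coefficient is positive or negative.

As we go once through the arcs, the limiting argument of $\tilde\omega\tilde p^{\,*}$ makes $n-k$ full turns in steps of $\pi(n-k)/n$. Each open half-turn contains at least $k/(n-k)$ of these values. Hence **at least $k$ arcs rise and at least $k$ arcs fall**. On a rising arc, $F\neq0$ for small $z\ne0$.

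Together with Eq. (B.4), this shows that $\chi$ can have a local extremum in $\mathbb C_+$, strict or not, only at a point of type I. *From now on we assume that there is no point of type I, and we find one of type II.*

**Step 4: $\chi>0$ in $\mathbb C_+$, and $d\chi\ne0$ wherever $F\ne0$.** If $\chi\le0$ somewhere in $\mathbb C_+$, then Eq. (B.3) gives an interior minimum. This is impossible, so $\chi>0$.

Let $h>0$, and work in the closed upper half-plane. A bounded component of $\{\chi>h\}$ would contain a maximum. An unbounded one can be followed upward, by Eq. (B.3), into a half-plane $\{b>b_0\}$ on which $\chi>h$. Thus $\{\chi>h\}$ is connected.

Likewise, a bounded component of $\{\chi<h\}$ would contain a minimum, and an unbounded one can be followed down to the real axis. Thus $\{\chi<h\}$ is connected.

Suppose that $k\ge2$ in Eq. (B.4), and put $h=\chi(\lambda_0)$. At least four sectors around $\lambda_0$ lie alternately in these two sets. Joining two of them inside $\{\chi>h\}$ gives a Jordan curve through $\lambda_0$ that disconnects $\{\chi<h\}$. This is a contradiction, so $k=1$.

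**Step 5: reflection.** Where $F\ne0$, write $F=Y^{-1}(\cos\vartheta,\sin\vartheta)$ with $Y>0$. Then $d\chi=Y^{-2}\star d\vartheta$. By Step 4, $(\vartheta,\chi)$ are local coordinates, with
$$\star d\vartheta=Y^2d\chi,\qquad \star d\chi=-Y^{-2}d\vartheta .$$
Harmonicity of $F$ gives $d\star d|F|=|F|\,d\vartheta\wedge\star d\vartheta$. In these coordinates this reads
$$Y_{\vartheta\vartheta}+(Y^{-4}Y_\chi)_\chi+Y=0. \tag{B.5}$$

Equation (B.5) is elliptic and is invariant under every reflection $\chi\mapsto2h-\chi$. The difference of two solutions satisfies a linear elliptic equation with locally bounded coefficients. Suppose such a difference does not change sign. Then it vanishes identically if it has an interior zero, or a zero with vanishing normal derivative on a smooth part of the boundary. These are the strong maximum principle and Hopf's lemma, which in this form need no sign condition on the zeroth-order coefficient [19].

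The neutral points form a nonempty bounded set. Since $\chi>0$ in $\mathbb C_+$ and $\chi=0$ on $\mathbb R$, the function $\chi$ attains a maximum $h_0>0$ on this set. We claim that
$$\chi\le h_0\ \text{ on }\{f_1=0\},\qquad\text{and every pair has height at most }h_0. \tag{B.6}$$

For the first claim, $\chi$ attains a maximum on $\{f_1=0\}\cap\mathbb C_+$ by (i). If $F\ne0$ at the maximum point, we could increase $\chi$ along the line $\vartheta=\text{const}$. So that point is neutral.

For the second claim, suppose the supremum $h$ of the heights exceeds $h_0$. Take pairs $(\lambda_j,\lambda_j')$ with heights tending to $h$ and with $\chi(\lambda_j)\ge\chi(\lambda_j')$.

If $\lambda_j\to\infty$, then $|F|\to\infty$ by (ii). Hence $\lambda'_j\to\infty$, contrary to (iii). We may therefore assume $\lambda_j\to\lambda$. Then $\chi(\lambda)\ge h>h_0$, so $h$ is finite and $f_1(\lambda)\ne0$. By (ii) the points $\lambda_j'$ are bounded, and we may assume $\lambda_j'\to\lambda'$. Now $F(\lambda')=\pm F(\lambda)\ne0$, so $\lambda'\in\mathbb C_+$. We choose the sheets so that the sign is $+$.

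*Case $\lambda\ne\lambda'$.* Let $Y_1,Y_2$ be the solutions of Eq. (B.5) near the two points. By the definition of $h$, the function $Y_1(\vartheta,\chi_1)-Y_2(\vartheta,\chi_2)$ has no zero in the local convex region $\chi_1+\chi_2>2h$. So it has one sign there. Hence $Y_1(\vartheta,\chi)-Y_2(\vartheta,2h-\chi)$ does not change sign. It vanishes at the point corresponding to $\lambda$, so it vanishes identically.

*Case $\lambda=\lambda'$.* The points $\lambda_j,\lambda'_j$ have the same $\vartheta$ and $Y$ but different $\chi$. Rolle's theorem gives $Y_\chi=0$ at $\lambda$. The function $Y(\vartheta,\chi_1)-Y(\vartheta,\chi_2)$ has no zero in the local convex region $\chi_1>\chi_2$, $\chi_1+\chi_2>2h$. Hence $Y(\vartheta,\chi)-Y(\vartheta,2h-\chi)$ does not change sign for $\chi>h$. It vanishes on $\chi=h$, and its normal derivative vanishes at $\lambda$. By Hopf's lemma it vanishes identically.

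In both cases, $(\vartheta,\chi)\mapsto(\vartheta,2h-\chi)$ is an antiholomorphic map between open subsets of $\mathbb C_+$ that preserves $F$. This contradicts Step 2 and proves Eq. (B.6).

**Step 6: the highest neutral point has type II.** Let $\lambda_0$ be neutral with $\chi(\lambda_0)=h_0$, and use the notation of Step 3.

On all rising arcs, $F$ takes its values in one fixed line through the origin and tends to zero. Two rising arcs that are distinct in the $\lambda$-plane would therefore contain a pair of height greater than $h_0$. So there is only one such arc in the $\lambda$-plane. Step 3 then gives $k=1$ at an ordinary point. At a branch point it gives $k\le2$, and again $k=1$ because $k$ is odd.

By Eq. (B.6), $f_1\ne0$ on the rising arc. This excludes $v(\lambda_0)=\infty$. Thus $z=p$ is a local coordinate.

Write $\omega=\omega_0(z)+i\omega_1(z)$, where the two series have real coefficients. If $\omega_1\equiv0$, the map $z\mapsto z^*$ contradicts Step 2. Hence
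$$\omega_1=\beta z^\nu+\cdots,\qquad \beta\in\mathbb R\setminus\{0\},$$
and $\nu\ge2$ because $v(\lambda_0)$ is real. Integration of Eq. (B.1) gives
$$\chi-h_0=\operatorname{Im}\int_0^z\omega\,dz-\operatorname{Im}z\operatorname{Re}\omega .$$
It follows that
$$F(z)+F(z^*)=\big(0,\ 2\operatorname{Re}\omega_1(z)\big),$$
$$\tfrac12\big(\chi(z)+\chi(z^*)\big)-h_0=\operatorname{Re}\int_0^z\omega_1\,dz+\operatorname{Im}z\,\operatorname{Im}\omega_1 .$$

On the arcs $\operatorname{Re}\omega_1=0$ we have $F(z)=-F(z^*)$, and the last expression equals
$$\frac{\nu\beta}{\nu+1}\operatorname{Im}z\,\operatorname{Im}z^\nu+O(|z|^{\nu+2}).$$
It has opposite signs on the arcs tangent to $\arg z=\pi/(2\nu)$ and to $\arg z=3\pi/(2\nu)$. It is therefore positive on one of them.

This contradicts Eq. (B.6) unless $z$ and $z^*$ lie over the same $\lambda$ on that arc. That requires $\lambda_0$ to be a branch point and $\arg z=\pi/2$, so $\nu=3$. Hence $\lambda_0$ has type II.

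**Step 7: the mKdV equation.** Now $F(-\lambda^*)=\pm F(\lambda)$ and $\chi(-\lambda^*)=-\chi(\lambda)$. So $\chi$ vanishes on both axes.

Near infinity, $\omega=4p^3+\cdots$ is an odd real series. Thus $s$ is even in $a$ and in $b$, with
$$s_a=(24+o(1))a,\qquad s_b=-(8+o(1))b .$$
In the first quadrant, Eq. (B.2) then replaces Eq. (B.3) by
$$\chi=(8+o(1))ab^3,\qquad \chi_a>0,\qquad\chi_b>0 .$$
Facts (i) and (ii) still hold. For (ii), note that if $b$ stays bounded, then $|f_2|\sim12a^2b\to\infty$ whenever $b$ or $ab^3$ stays above a positive constant. In place of (iii), the only pairs near infinity are $(\lambda,-\lambda^*)$, and these have height zero.

In Step 2, $v$ now has a double pole at infinity and $\Lambda$ is even. We may thus take $\Lambda=\lambda^2$, and the conclusion becomes $\tau(\lambda)=\pm\lambda^*$. Step 3 is unchanged.

Step 4 applies in the first quadrant. Distant points of $\{\chi>h\}$ are joined by moving up and to the right. Distant points of $\{\chi<h\}$ are joined to the axes by moving down or to the left. Thus $\chi>0$ in the first quadrant, $\chi<0$ in the second, and $d\chi\ne0$ in both wherever $F\ne0$. These signs also force $k=1$ in Eq. (B.4) on the imaginary axis.

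By hypothesis and symmetry there is a branch point in the first quadrant, so $h_0>0$. Steps 5 and 6 now apply as written. The additional reflection $\lambda\mapsto-\lambda^*$ produces only pairs of height zero, and it fixes no point of the first quadrant. This completes the proof.

## Appendix C. The proof of Eq. (10)

We take $\mathbf A=\mathbf L(0,0;\lambda)$. It suffices to find a holomorphic $\theta$ with property (a) or (b) such that
$$\gamma=\operatorname{Im}(y\theta)+O(1)\quad\text{over }\partial\mathcal D, \tag{C.1}$$
uniformly in $(x,t)$. Indeed, $\mathbf G=\Phi e^{-\theta\mathbf A}$ is then bounded on both eigenvectors of $\mathbf A$ along $\partial\mathcal D$. It is bounded on $\mathcal D$ by the maximum principle, and $\det\mathbf G=1$. If $\mathbf A(\lambda_0)=0$, we move a power of $\epsilon$ from $\mathbf A$ to $\theta$.

**Finite-gap backgrounds.** Put
$$\theta=\frac py\Big(x+t\,\frac\omega p\Big).$$
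Equation (C.1) is then Eq. (8). The function $\omega/p$ is holomorphic in $\lambda$, with value $v(\lambda_0)$ at $\lambda_0$. If $P$ has at most a simple zero at $\lambda_0$, then $p/y$ is holomorphic because $p$ is odd.

A multiple zero of $P$ can occur only for a periodic background. In that case, Eq. (8) with $t=0$ and $x=j\ell\to\infty$ shows that the multiplier $\Delta-iEy$ has modulus $e^{\ell f_1}$. The multiplier equals $\pm1$ at $\lambda_0$, so it equals $\pm e^{-i\ell p}$ nearby. Thus $Ey=\pm\sin\ell p$, and $p/y$ is holomorphic and nonzero. In particular, $P$ always has a simple zero at a point of type II.

Since $\theta^2\det\mathbf A=(xp+t\omega)^2$, properties (a) and (b) follow from the definitions of the two types.

**Infinite-gap backgrounds.** Let $\kappa=n\pi/\ell$ with $|n|$ large, and put $\mu=\lambda-\kappa$ and $\delta=\pi/(2\ell)$. Suppose the disk $|\mu|\le\delta$ contains the branch points $\lambda_0,\lambda_0^*$. Over this disk, the curve
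$$w^2=(\lambda-\lambda_0)(\lambda-\lambda_0^*)$$
is an annulus $X_n$. The function $y=\sqrt{\det\mathbf N}$ is $w$ times a nonvanishing holomorphic function that is real on $\mathbb R$. Define $\gamma$ on $X_n$ by the first equality in Eq. (8).

*Boundary values.* On $|\mu|=\delta$, Eq. (6) shows that one eigenline is $[1,r]^\top$, with $r$ periodic in $x$ and $r=O(1/n)$. Choose the sign of $w$ so that $w=\mu+o(1)$ on that sheet. By Eq. (3), the periodic function
$$\tilde r=r+\frac{q^*}{2\lambda}-\frac{iq_x^*}{4\lambda^2}$$
satisfies $\tilde r_x-2i\lambda\tilde r=O(n^{-2})$. Since $|e^{2i\lambda\ell}-1|$ is bounded below on the circle, $\tilde r=O(n^{-2})$. So Eq. (4) holds there uniformly in $(x,t)$.

Put $\xi=x+\Omega'(\kappa)t$ and $\eta=\frac12\Omega''(\kappa)t$. Note that $\operatorname{Im}(1/\lambda)=O(n^{-2})$ and $|x|\le|\xi|+C|n\eta|$. Integrating Eq. (4) gives
$$\gamma=\operatorname{Im}\big[w(\xi+\eta\mu)\big]+O(\mathcal E),\qquad \mathcal E=1+\varepsilon_n(|\xi|+|\eta|), \tag{C.2}$$
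where $\varepsilon_n\to0$ and the implied constant is independent of $n$.

By Eq. (2), $\gamma(\lambda^*,-w^*)=\gamma(\lambda,w)$. So Eq. (C.2) holds on both boundary circles. Moreover, the sum of the two values of $\gamma$ over a boundary point is $O(1)$, because $\det\Phi=1$ and the two eigenlines are nearly orthogonal.

*Harmonic replacement.* Let $H$ be the harmonic function on $X_n$ whose boundary values are the part of $\gamma$ that is odd in $w$.

The eigenline is the range of the holomorphic matrix $\mathbf N-iy\mathbb I$. For fixed $n$, the norm of this matrix is bounded above and below uniformly in $(x,t)$. The lower bound holds because $\det\mathbf N$ has only simple zeros in the disk and
$$|\det\mathbf N|+|\partial_\lambda\det\mathbf N|\le C\|\mathbf N\| .$$
The Laplacian of $\gamma$ is therefore bounded on $X_n$. Hence $\gamma-H$ is bounded uniformly in $(x,t)$.

The function $H$ changes sign under $(\lambda,w)\mapsto(\lambda^*,w^*)$. So it has zero flux through each boundary circle, and it is the imaginary part of a single-valued holomorphic function. Since $H$ is odd, we can write
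$$H=\operatorname{Im}\big(w\varphi(\lambda)\big),$$
with $\varphi$ holomorphic on the disk and real on $\mathbb R$. Thus $\theta=w\varphi/y$ satisfies Eq. (C.1).

*Growth of $\varphi$.* Put $\tilde\varphi=\varphi-\xi-\eta\mu$. By Eq. (C.2) and the maximum principle, $\operatorname{Im}(w\tilde\varphi)=O(\mathcal E)$ on $X_n$. Interior estimates give $w\tilde\varphi=c_1+O(\mathcal E)$ on one sheet over $|\mu|=\delta/2$, for some constant $c_1$. Since $\oint\tilde\varphi\,d\lambda=0$ and $\oint d\lambda/w=\pm2\pi i$, we get $c_1=O(\mathcal E)$. So $\tilde\varphi=O(\mathcal E)$ for $|\mu|\le\delta/2$, with a constant independent of $n$.

Because $\tilde\varphi$ is real on $\mathbb R$, it follows that
$$\operatorname{Re}\varphi(\lambda_0)=\xi+\eta\operatorname{Re}(\lambda_0-\kappa)+O(\mathcal E),\qquad \frac{\operatorname{Im}\varphi(\lambda_0)}{\operatorname{Im}\lambda_0}=\eta+O(\mathcal E).$$
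Fix $n$ with $|n|$ sufficiently large. Then $|\varphi(\lambda_0)|\ge c\rho$ for large $\rho$. Since $|\varphi|\le C\rho$, Cauchy's estimate extends this lower bound, with a smaller $c$, to a fixed disk around $\lambda_0$. Finally, $\det\mathbf A(\lambda_0)=0$. This proves (a) with $a=0$.
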